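# Minimum Variance Causal Estimands When the Propensity Score Is Estimated

Claude

*Autonomous unpublished manuscript*

**Abstract.** Overlap weights and their heteroscedastic analogues are often chosen because they minimize variance. That guarantee treats the propensity score as known and counts only the variance due to outcome noise. We remove both restrictions. We find the exact minimum of the full asymptotic variance over target populations, for a known, logistic or unrestricted propensity score and without strict overlap. When the score is unrestricted and has a regular density, the best function of the score solves a second-order differential equation. Its tails vanish at a fractional power, rather than linearly, once effect heterogeneity crosses an explicit threshold. We give a selection procedure that attains the minimum over all functions of the score, with valid confidence intervals for the selected estimand. Finally, we find the sharp worst-case loss of overlap weights under homoscedasticity, and show that tuning two beta exponents does not reduce it.

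## 1 Introduction

When treated and control groups overlap poorly, analysts often replace the average treatment effect (ATE) with a weighted average that can be estimated more precisely. The new population is described by a tilting function, usually a function of the propensity score. The variance of the resulting estimator has several sources, and the existing optimality theory accounts for one of them. In this paper, we find the tilt that is optimal when all of them are counted.

### 1.1 Optimal weights for a known propensity score

Crump et al. (2006, 2009) derive the weights and the subpopulation that minimize the variance due to outcome noise. Under homoscedasticity the optimal weights are the overlap weights of Li et al. (2018), which target the average effect in the overlap population (ATO). Proposition 1 of Barnard, Huling and Wolfson (2024) gives variance conditions under which any specified tilt is optimal by the same criterion.

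Hines et al. (2023) and Yu (2026) carry this criterion over to continuous treatments, and Kallus and Santacatterina (2019) minimize a worst-case conditional mean squared error. Yu (2026) sets the full variance aside, in part because it depends on the estimand being chosen.

### 1.2 Weighting with an estimated propensity score

Estimating the score changes the variance, because the target population is then estimated too. Hahn (1998) found this for the effect on the treated. For a given function of the score, the efficiency bound contains a term in the derivative of that function (Crump et al., 2006; Wang et al., 2025; Liu et al., 2026), and sandwich formulas cover parametric scores (Mao et al., 2019). Okubo (2026) uses the bound to compare adjustment sets.

Matsouaka and Zhou (2020) compare several tilts, including beta weights. Barnard et al. (2024) use bootstrap standard errors to choose among the beta weights $h_{c,d}=e^c(1-e)^d$, $0\le c,d\le1$. To our knowledge, the variance with an estimated score has not been minimized over tilts.

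### 1.3 Proposed framework

We hold the value of the estimand fixed, which makes the problem convex, and then optimize over that value. This gives 1) the exact minimum variance, with Proposition 1 of Barnard et al. (2024) as the constant effect case; 2) the shape of the optimal function of the score; and 3) a feasible procedure that attains the minimum over such functions.

Section 2 introduces notation and solves the population problem. Section 3 describes the selection procedure. Section 4 compares the optimum with overlap and beta weights, and Section 5 discusses limitations. Proofs are in the Supplementary Materials.

## 2 Conceptual framework for minimum variance estimands

### 2.1 Notation and assumptions

We observe $n$ independent copies of $(Y,Z,X)$, where $Z$ is a binary treatment and $X$ is a covariate vector. We assume $Y=Y(Z)$, unconfoundedness, and $0<e(X)<1$, where $e(x)=\Pr(Z=1\mid X=x)$. Let $\mu_z(x)$ and $v_z(x)$ be the conditional mean and variance of $Y(z)$, and let $\tau(x)=\mu_1(x)-\mu_0(x)$. Put
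$$U=e(X),\qquad \omega=U(1-U),\qquad K=\frac{v_1(X)}{U}+\frac{v_0(X)}{1-U}.$$
We also write $\omega$ for the function $u(1-u)$, and $P_n$ for a sample average.

**Assumption 1.** $E\{Y(z)^2\}<\infty$ for $z=0,1$, $K>0$, and $E(1/K)<\infty$.

Fix a known vector $S=S(X)$ and let $W=(S,U)$. A *tilt* is a measurable function $H(s,u)\ge0$ that is continuously differentiable in $u$, such that $H$ and $\partial_uH$ are bounded and vanish for $u$ outside a compact subset of $(0,1)$. Taking $S=X$ allows arbitrary dependence on the covariates. Taking $S$ constant gives the *propensity tilts* $H=\lambda(u)$, for which Lemma 2 removes the support restriction.

Write $h=H(W)$ and $\dot h=\partial_uH(W)$. When $Eh>0$, define $m_z(H)=E(h\mu_z)/Eh$ and $m(H)=(m_0(H),m_1(H))^\top$. The estimand is $\tau_h=m_1(H)-m_0(H)$. Given a fitted score $\hat e$, the balancing weight estimator is
$$\hat\tau_h=\frac{P_n(w_1Y)}{P_nw_1}-\frac{P_n(w_0Y)}{P_nw_0},\qquad w_1=\frac{ZH(S,\hat e)}{\hat e},\quad w_0=\frac{(1-Z)H(S,\hat e)}{1-\hat e}.\tag{1}$$

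The conditions in Proposition 1 of Barnard et al. (2024) amount to $K\propto1/h^*$. Its conclusion is that $h^*$ minimizes $E(h^2K)/(Eh)^2$, and the minimum is $1/E(1/K)$.

### 2.2 Decomposing the variance

Let $\mathcal L$ be the Hilbert space of functions of $X$ with norm $\|\zeta\|^2=E(\omega\zeta^2)$. We describe the propensity model by a closed subspace $T$ of $\mathcal L$, with orthogonal projection $\Pi$. The three main cases are as follows.

- *Known score:* $T=\{0\}$.
- *Logistic score:* $\operatorname{logit}e(X)=\gamma^\top\tilde X$ is fitted by maximum likelihood, and $T$ is spanned by the regressors $\tilde X$. We assume $E|\tilde X|^4<\infty$ and that $E(\omega\tilde X\tilde X^\top)$ is nonsingular.
- *Unrestricted score:* $T=\mathcal L$.

For $m\in\mathbb R^2$, let
$$D_m=\tau(X)-(m_1-m_0),\qquad R_m=\frac{\mu_1(X)-m_1}{U}+\frac{\mu_0(X)-m_0}{1-U},$$
and define
$$Q_m(H)=\underbrace{E(h^2K)}_{\text{noise}}+\underbrace{E(h^2D_m^2)}_{\text{heterogeneity}}+\underbrace{\|(I-\Pi)(hR_m)\|^2}_{\text{chance imbalance}}+\underbrace{\|\Pi(\dot hD_m)\|^2}_{\text{estimated population}},\qquad V(H)=\frac{Q_{m(H)}(H)}{(Eh)^2}.\tag{2}$$

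The next lemma collects standard calculations from the work cited in Section 1.2 (proof in Appendix A).

**Lemma 1.** *Under Assumption 1, with a known or logistic score, $\sqrt n(\hat\tau_h-\tau_h)\to N\{0,V(H)\}$. With an unrestricted score, $V(H)$ is the semiparametric efficiency bound for $\tau_h$.*

The earlier criterion is the first term of (2). Our target is $V^*=\inf_HV(H)$.

### 2.3 Identifying the minimal variance

Let $\bar\mu=E\{(\mu_0,\mu_1)^\top\mid W\}$, and let $\mathcal I$ be the relative interior of the convex hull of its support. For $m\in\mathcal I$, put
$$V^*(m)=\inf\{V(H):m(H)=m\},\qquad A_m=E(K+D_m^2\mid W).$$

Let $G_s$ be the law of $U$ given $S=s$. Consider $\zeta\in\mathcal L$ and a function $\delta(W)$ that is integrable on each event $\{\epsilon\le U\le1-\epsilon\}$. We call $(\zeta,\delta)$ *feasible* if, for almost every $s$, the signed measure
$$B\mapsto E\{\omega D_m(\Pi\zeta)\,1(U\in B)\mid S=s\}$$
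has a Lebesgue density $q_s$ of locally bounded variation, and $dq_s(u)\le\delta(s,u)\,dG_s(u)$.

The following theorem is our main result (proof in Appendix B).

**Theorem 1.** *Let Assumption 1 hold, and let $S$ and $T$ be arbitrary. Then $V^*=\inf_{m\in\mathcal I}V^*(m)$, and for each $m\in\mathcal I$,*
$$\frac1{V^*(m)}=\min_{\beta\in\mathbb R^2,\ (\zeta,\delta)\ \mathrm{feasible}}\left\{E\left(\frac{\Gamma_+^2}{A_m}\right)+\|\zeta\|^2\right\},\tag{3}$$
*where*
$$\Gamma=1+\beta^\top(\bar\mu-m)-E\{\omega R_m(I-\Pi)\zeta\mid W\}+\delta .$$
*Moreover:*

*(a) Suppose $m(H_j)=m$ and $V(H_j)\to V^*(m)$, with the scaling $Eh_j=1/V(H_j)$. Then $E\{A_m(h_j-\Gamma_+/A_m)^2\}\to0$ for any minimizer in (3).*

*(b) $V^*\ge1/E(1/K)$, and the inequality is strict whenever $\tau(X)$ is not constant.*

*(c) If $T=\mathcal L$, the same statements hold with $m$, $m(H)$ and $\bar\mu$ replaced by the scalars $t$, $\tau_h$ and $E\{\tau(X)\mid W\}$, and with $D_t=\tau(X)-t$.*

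To recover the earlier result, take $S=X$, $T=\mathcal L$ and a constant effect. Each $G_s$ is a point mass, so $q_s=0$ and $\delta\ge0$. The minimum is at $\zeta=\delta=0$, and the optimal tilt is $1/K$. By part (b), the earlier bound is never attained when effects vary. Part (c) also gives the whole tradeoff between variance and estimand mismatch: $V^*(t)$ is the least variance among tilts whose mismatch is $t-E\tau(X)$.

For propensity tilts and an unrestricted score, (3) becomes one-dimensional. Let $G$ be the law of $U$, and let $g$ be the density of its absolutely continuous part. Define
$$\kappa(u)=E(K\mid U=u),\quad \theta(u)=E\{\tau(X)\mid U=u\},\quad \sigma^2(u)=\operatorname{Var}\{\tau(X)\mid U=u\},$$
and put $r_t=\sigma^2+(\theta-t)^2$ and $p_t=\omega r_tg$.

**Corollary 1.** *Under Assumption 1, with $S$ constant and $T=\mathcal L$,*
$$\frac1{V^*}=\sup_{t\in\mathcal I}\ \min_{b,\ dq\le\delta\,dG}\left\{\int\frac{\{1+b(\theta-t)+\delta\}_+^2}{\kappa+r_t}\,dG+\int_0^1\frac{q^2}{p_t}\,du\right\}.\tag{4}$$
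*Here $b\in\mathbb R$, $q$ has locally bounded variation, $\delta$ is locally $G$-integrable, and $0/0=0$. If $G$ is singular, the minimum is attained at $q=\delta=0$.*

Thus, with discrete covariates, the estimated population term can be removed by a suitable tilt. Formula (4) is a version of Thomson's principle for electrical networks. That a derivative penalty disappears on a singular measure is familiar from Hamza's criterion for Dirichlet forms (Fukushima et al., 2011).

### 2.4 Identifying the optimal propensity tilt

From here on, $S$ is constant.

**Assumption 2.** $v_0$ and $v_1$ are bounded above and away from zero, and $\tau$ is bounded. If $T\ne\mathcal L$, then $\mu_0$ is bounded.

Define $\|\lambda\|_*^2=E\{\lambda(U)^2/\omega+\omega\lambda'(U)^2\}$, and extend $V$ by (2) to functions of finite norm.

**Lemma 2.** *Under Assumptions 1 and 2, $V$ is continuous in $\|\cdot\|_*$ where $E\lambda>0$. Every such nonnegative $\lambda\in C^1(0,1)$ of finite norm satisfies $V(\lambda)\ge V^*$. This includes every $h_{c,d}$ with finite variance.*

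The next theorem describes the minimizer (proof in Appendix C).

**Theorem 2.** *Let Assumptions 1 and 2 hold with $T=\mathcal L$. Suppose that $\sigma^2$ is bounded away from zero, and that $G$ has a density $g$ that is bounded above and away from zero on compact subsets of $(0,1)$.*

*(a) $V^*$ is attained by a nonnegative, locally absolutely continuous $\lambda$ of finite norm. Scale any such minimizer so that $E\lambda=1/V^*$, and let $t=\tau_\lambda$ and $b=E\{(\lambda^2+\omega\lambda'^2)(\theta-t)\}/E\lambda$. Then, almost everywhere on $\{\lambda>0\}$,*
$$(\kappa+r_t)\lambda-\frac1g\,(p_t\lambda')'=1+b(\theta-t).\tag{5}$$
*If $\theta$ is constant, the right side is $1$ and (5) has exactly one solution of finite norm on $(0,1)$. Its positive multiples are exactly the minimizers.*

*(b) Suppose that, as $u\to0$,*
$$g(u)\sim g_0u^{a-1},\qquad u\kappa(u)\to\nu,\qquad \theta(u)\to\theta_0,\qquad r_t(u)\to r_0,$$
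*with $a,g_0>0$. Let $f_0=1+b(\theta_0-t)$, and let $c^*$ be the positive root of*
$$c(c+a-1)=\nu/r_0 .$$
*If $f_0>0$, then $\lambda(u)=u^{\min(c^*,1)+o(1)}$. If $f_0<0$ and $c^*>1$, then $\lambda$ vanishes on a neighborhood of $0$. The symmetric statements hold at $u=1$.*

For constant $\theta$, part (a) is a necessary and sufficient condition that replaces the earlier condition $\kappa\lambda=\text{constant}$. In part (b), $\nu$ is the limiting outcome variance among the treated, and $c^*<1$ exactly when $ar_0>\nu$. The rule $1/\kappa$ always has a linear tail, so beyond this threshold it has the wrong shape when $f_0>0$. The fractional exponents of $h_{c,d}$, introduced as an interpolation between familiar estimands, then describe the tails of the true optimum.

## 3 Implementation of estimand selection

### 3.1 Candidate tilts and estimators

Let $J=\lceil\log n\rceil$. We search over mixtures of beta weights,
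$$\Lambda_J=\left\{\sum_{j=1}^{J-1}\alpha_j\binom Jj u^j(1-u)^{J-j}:\ 0\le\alpha_j\le1\right\}.$$
For these tilts, $\lambda(u)/u$ and $\lambda(u)/(1-u)$ are polynomials, so the weights in (1) remain bounded at extreme scores. On a given subsample, we compute an estimate $\hat\tau_\lambda$, a mass $\hat C_\lambda$ and a variance $\hat V_\lambda=P_n\hat\phi_\lambda^2$ as follows.

*Logistic score.* Fit the model on the subsample and use (1). Let $\hat C_\lambda=P_n\lambda(\hat e)$ and $\psi=w_1(Y-m_1)-w_0(Y-m_0)$. Evaluating $\psi$ at the fitted score and the two weighted means, put
$$\hat\phi_\lambda=\hat C_\lambda^{-1}\left[\psi+(P_n\partial_\gamma\psi)^\top\{P_n\hat e(1-\hat e)\tilde X\tilde X^\top\}^{-1}\tilde X(Z-\hat e)\right].$$

*Unrestricted score.* Given external fits $\hat e,\hat\mu_0,\hat\mu_1$, use the one-step estimator (see Wang et al., 2025). Define
$$M_\lambda=\lambda(\hat e)+\lambda'(\hat e)(Z-\hat e),\qquad B_\lambda=M_\lambda(\hat\mu_1-\hat\mu_0)+w_1(Y-\hat\mu_1)-w_0(Y-\hat\mu_0).$$
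Then $\hat C_\lambda=P_nM_\lambda$, $\hat\tau_\lambda=P_nB_\lambda/\hat C_\lambda$ and $\hat\phi_\lambda=(B_\lambda-\hat\tau_\lambda M_\lambda)/\hat C_\lambda$.

### 3.2 Estimand selection

We split the sample, as is usual for data-adaptive parameters (Hubbard et al., 2016).

1. Set aside two parts of size $\lceil n/\log n\rceil$. If the score is unrestricted, fit $\hat e,\hat\mu_0,\hat\mu_1$ on the first.
2. On the second, let $\hat\lambda$ minimize $\hat V_\lambda$ over those $\lambda\in\Lambda_J$ with $\hat C_\lambda\ge1/J$. If there are none, choose any nonzero element.
3. On the remaining data, compute $\hat\tau_{\hat\lambda}$ and $\hat V_{\hat\lambda}$.

The procedure is asymptotically optimal among all propensity tilts (proof in Appendix D).

**Theorem 3.** *Let Assumptions 1 and 2 hold, and let $E(Y^4\mid X,Z)$ be bounded. For an unrestricted score, suppose also that $\hat e\in[0,1]$, that the $\hat\mu_z$ are uniformly bounded, and that for some $\epsilon>0$,*
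$$\Delta:=\|\hat e-e\|_2+\sum_z\|\hat\mu_z-\mu_z\|_2=O_p(n^{-\epsilon}),\qquad \|\hat e-e\|_2\,\Delta=O_p(n^{-1/2-\epsilon}).$$
*Then, for both the logistic and the unrestricted score, each with its own $V^*$,*
$$\sqrt n(\hat\tau_{\hat\lambda}-\tau_{\hat\lambda})\to N(0,V^*),\qquad \hat V_{\hat\lambda}\to_pV^*.$$

The theorem needs no strict overlap, no condition on $G$, and no existence or uniqueness of a minimizer. In the logistic case it needs no outcome model.

## 4 Comparison with overlap and beta weights

We now take $v_0=v_1=v$ constant, the setting in which overlap weights minimize the earlier criterion. Let
$$\rho=\frac{E[\omega\{\tau(X)-\tau_\omega\}^2]}{v\,E\omega}$$
be the ratio of effect variance in the overlap population to noise variance. The following result is proved in Appendix E.

**Theorem 4.** *Let Assumptions 1 and 2 hold with $T=\mathcal L$ and $v_0=v_1=v$.*

*(a) Suppose that $\tau(X)$ is not constant, $\Pr(U=1/2)<1$, and $\theta(U)$ is a monotone, possibly constant, function of $\omega$. Then some propensity tilt has strictly smaller variance than overlap weights, and its estimand is at least as close to the ATE.*

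*(b) $V(\omega)\le(1+\rho)V^*$. For every $\rho>0$ and $\epsilon>0$, there is a law with this value of $\rho$ under which $V(h_{c,d})\ge(1+\rho-\epsilon)V^*$ for all $c,d\in[0,1]$.*

As an example, let $U$ be uniform, $\theta$ constant and $\sigma^2=\rho v$. By Theorem 2, the optimal tail exponent is $\min(1,\rho^{-1/2})$. From (2), overlap weights have variance $(6+2.4\rho)v$, while $h_{1/2,1/2}$ has variance $(64+16\rho)v/\pi^2$. The second is smaller whenever $\rho\ge0.63$.

## 5 Discussion

We have minimized the full variance of weighted treatment effect estimators, including the cost of estimating the target population. That cost penalizes the slope of the tilt, and it can make the optimal population heavier tailed than the overlap population.

The results have limits. They are asymptotic for a fixed law, and we have not studied finite-sample performance. The intervals from Theorem 3 cover the selected estimand $\tau_{\hat\lambda}$, which depends on outcomes in the selection sample and generally differs from the ATE. Theorem 2 requires regularity that Theorems 1 and 3 do not. When $\theta$ is not constant, (5) is only a necessary condition, and the search over $t$ in (4) remains.

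# Supplementary Materials

Throughout, $C$ denotes a constant that may change from line to line.

## Appendix A

**Proof of Lemma 1.** Take $m=m(H)$ and drop the subscript. Define
$$Y^\circ=\frac{Z(Y-\mu_1)}U-\frac{(1-Z)(Y-\mu_0)}{1-U},\qquad \phi_H=\frac{hY^\circ+hD+(Z-U)\{(I-\Pi)(hR)+\Pi(\dot hD)\}}{Eh}.$$
The three terms of $\phi_H$ have mean zero and are uncorrelated. Since $E(Y^{\circ2}\mid X)=K$, we have $E\phi_H^2=V(H)$.

At the true score, $\psi=w_1(Y-m_1)-w_0(Y-m_0)$ equals $hY^\circ+hD+(Z-U)hR$. Both denominators in (1) converge to $Eh$, and both terms of $\psi$ have mean zero. Hence the influence function with a known score is $\psi/Eh=\phi_H$.

In the logistic model, the $\gamma$-derivatives of both terms of $\psi$ are continuous and dominated by $C(1+|Y|)|\tilde X|$. Also,
$$E\,\partial_\gamma\psi=E\{\omega(\dot hD-hR)\tilde X\},\qquad \hat\gamma-\gamma=\{E(\omega\tilde X\tilde X^\top)\}^{-1}P_n(Z-U)\tilde X+O_p(1/n).$$
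A mean value expansion therefore adds $(Z-U)\Pi(\dot hD-hR)$ to $\psi$, which again gives $\phi_H$.

In the unrestricted model, consider a regular submodel with score $s_X(X)+(Z-U)\zeta(X)+s_Y$, where $E(s_Y\mid X,Z)=0$. The propensity score moves at rate $\omega\zeta$. So $\tau_h$ moves at rate $E(hDs_X+\omega\dot hD\zeta+hY^\circ s_Y)/Eh$, which is the covariance of the score with $\phi_H$. The model is nonparametric, so $\phi_H$ is the efficient influence function. ∎

**Proof of Lemma 2.** Under Assumption 2, $K\le C/\omega$ and $|D_m|\le C$ for $m=m(\lambda)$. If $T\ne\mathcal L$, then also $|R_m|\le C/\omega$. Each term of $Q_m(\lambda)$ is therefore the squared norm of a map that is bounded and linear in $\lambda$ and affine in $m$. The quantities $E\lambda$ and $m(\lambda)$ (or $\tau_\lambda$, if $T=\mathcal L$) are continuous, so $V$ is continuous.

Choose smooth cutoffs $0\le\chi_j\le1$ that equal $1$ on $[2/j,1-2/j]$, vanish outside $[1/j,1-1/j]$, and satisfy $\omega|\chi_j'|\le C$. Then
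$$\|\lambda-\chi_j\lambda\|_*^2\le C\,E\left[(\lambda^2/\omega+\omega\lambda'^2)\,1\{U\notin[2/j,1-2/j]\}\right]\to0 .$$
Each $\chi_j\lambda$ is a tilt, so $V(\lambda)\ge V^*$. Finally, $|h_{c,d}'|\le h_{c,d}/\omega$ and $K\ge C^{-1}/\omega$, so finite variance implies finite norm for $h_{c,d}$. ∎

## Appendix B

**Proof of Theorem 1.** *Step 1: attainable means.* Tilts form a convex cone, so the set $\mathcal M=\{m(H)\}$ is convex. It lies in the closed convex hull of the support of $\bar\mu$.

Suppose a half-space $\{y:\beta^\top y\le c\}$ contains $\mathcal M$. Then $E\{h(\beta^\top\bar\mu-c)\}\le0$ for every tilt. Every nonnegative smooth function of $(s,u)$ with compact support is a tilt, so $\beta^\top\bar\mu\le c$ almost surely. Thus $\mathcal M$ and the hull have the same closure, and hence the same relative interior $\mathcal I$ (Rockafellar, 1970, Section 6).

Fix $H_0$ with $m(H_0)\in\mathcal I$. For any $H$ and $\epsilon>0$, we have $m(H+\epsilon H_0)\in\mathcal I$, and $V(H+\epsilon H_0)\to V(H)$ as $\epsilon\to0$. This proves $V^*=\inf_{\mathcal I}V^*(m)$.

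*Step 2: the multiplier.* Fix $m\in\mathcal I$ and drop the subscript. Define
$$\Psi(y)=\sup\,[\,2Eh-Q(H):E\{h(\bar\mu-m)\}=y\,].$$
Optimizing the scale of $H$ gives $\Psi(0)=1/V^*(m)$. The function $\Psi$ is concave, and $\Psi\le E(1/K)$ because $2h-h^2K\le1/K$. It is finite on the cone generated by $\mathcal M-m$, which is a linear subspace because $m\in\mathcal I$. Hence it has a supergradient $-2\beta$ at zero.

For any $\beta$, write
$$f=1+\beta^\top(\bar\mu-m),\qquad \mathcal J(H)=2E(hf)-Q(H).$$
Then $\sup_H\mathcal J(H)\ge1/V^*(m)$ for every $\beta$, with equality at the multiplier just found.

*Step 3: feasibility.* We claim that $(\zeta,\delta)$ is feasible if and only if
$$-E\{\omega D(\Pi\zeta)\dot h\}\le E(\delta h)\quad\text{for every tilt}.\tag{6}$$
Feasibility implies (6) by integration by parts, conditionally on $S$.

Conversely, let $\nu_s$ be the signed measure in the definition of feasibility. Apply (6) to $H=1(s\in B)\eta(u)$, with $\eta$ ranging over a countable dense family of nonnegative test functions. For almost every $s$, the distribution $\delta G_s-\nu_s'$ is nonnegative, so it is a Radon measure. Hence $\nu_s'$ is a signed Radon measure. It follows that $\nu_s=q_s\,du$, where $q_s$ has locally bounded variation and $dq_s\le\delta\,dG_s$.

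*Step 4: weak duality.* Consider the Hilbert space of pairs $(\ell(W),\zeta)$ with squared norm $E(A\ell^2)+\|\zeta\|^2$. The linear map
$$\mathcal AH=\big(h,\ (I-\Pi)(hR)+\Pi(\dot hD)\big)$$
satisfies $\|\mathcal AH\|^2=Q(H)$. Take any $\beta$ and any feasible pair for which the objective in (3) is finite. Put $y=(\Gamma_+/A,\zeta)$, so that the objective equals $\|y\|^2$. By (6) and $h\ge0$,
$$E(hf)=E(h\Gamma)+E\{\omega hR(I-\Pi)\zeta\}-E(h\delta)\le\langle y,\mathcal AH\rangle .$$
Therefore
$$\mathcal J(H)\le\|y\|^2-\|y-\mathcal AH\|^2.\tag{7}$$
By Step 2, $\|y\|^2\ge1/V^*(m)$.

*Step 5: equality.* Take $\beta$ from Step 2, write $\Phi=1/V^*(m)$, and choose $H_j$ with $\mathcal J(H_j)\to\Phi$. The parallelogram identity gives
$$\mathcal J\{(H_i+H_j)/2\}=\tfrac12\{\mathcal J(H_i)+\mathcal J(H_j)\}+\tfrac14\|\mathcal AH_i-\mathcal AH_j\|^2 .$$
So $\mathcal AH_j$ is Cauchy, with limit $y=(\ell,\zeta)$ and $\ell\ge0$.

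Letting $j\to\infty$ in $\mathcal J(xH_j)\le\Phi$ gives $x(\Phi+\|y\|^2)-x^2\|y\|^2\le\Phi$ for all $x\ge0$. Equality holds at $x=1$, so the derivative there vanishes and $\|y\|^2=\Phi$.

Letting $j\to\infty$ and then $x\downarrow0$ in $\mathcal J(H_j+xH)\le\Phi$ gives $E(hf)\le\langle y,\mathcal AH\rangle$ for every tilt. This is (6) with
$$\delta=A\ell-f+E\{\omega R(I-\Pi)\zeta\mid W\},$$
which is locally integrable by the Cauchy–Schwarz inequality. For this feasible pair, $\Gamma=A\ell$, and the objective equals $\|y\|^2=\Phi$. This proves (3).

*Step 6: parts (a)–(c).* The sequence in (a) has $\mathcal J(H_j)=1/V(H_j)\to\Phi$ for every $\beta$, so (a) follows from (7).

For (b), scale $H$ so that $Eh=E(1/K)$. Then
$$Q_{m(H)}(H)-E(1/K)\ge E\{K(h-1/K)^2\}+E[h^2\{\tau(X)-\tau_h\}^2]\ge0,$$
which gives the inequality. If $V(H_j)\to1/E(1/K)$, both terms tend to zero. Along a subsequence, $h_j\to1/K>0$ and $h_j\{\tau(X)-\tau_{h_j}\}\to0$ almost surely. So $\tau(X)$ is constant.

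For (c), when $T=\mathcal L$ the form $Q_m$ depends on $m$ only through $t=m_1-m_0$. The same proof applies with the scalar constraint $\tau_h=t$. ∎

**Proof of Corollary 1.** Use Theorem 1(c), where $\zeta$ enters only through $q$ and $\|\zeta\|^2$. For a feasible pair, $q(u)=g(u)E(\omega D_t\zeta\mid U=u)$ almost everywhere. The Cauchy–Schwarz inequality gives $q^2\le p_t\,g\,E(\omega\zeta^2\mid U=u)$, so $\int q^2/p_t\le\|\zeta\|^2$.

Conversely, suppose $\int q^2/p_t<\infty$, and let $\mathcal N$ be a Lebesgue null set carrying the singular part of $G$. Then $\zeta=D_t\,q(U)1(U\notin\mathcal N)/p_t(U)$ produces this $q$ and attains equality. If $G$ is singular, then $p_t=0$, which forces $q=0$ and $\delta\ge0$. The best choice is then $\delta=0$. ∎

## Appendix C

For $T=\mathcal L$, let $Q_t(\lambda,\eta)=E\{(\kappa+r_t)\lambda\eta+\omega r_t\lambda'\eta'\}$. Take $\lambda$ and $\eta$ of finite norm, and define $t$ and $b$ from $\lambda$ as in Theorem 2(a). Along $\lambda+x\eta$, the estimand has derivative $E\{\eta(\theta-t)\}/E\lambda$ at $x=0$. Also $\partial_tQ_t(\lambda,\lambda)=-2bE\lambda$. Hence
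$$\frac{(E\lambda)^2}2\,\frac d{dx}V(\lambda+x\eta)\Big|_{x=0}=Q_t(\lambda,\eta)-\frac{Q_t(\lambda,\lambda)}{E\lambda}E\eta-bE\{\eta(\theta-t)\}.\tag{8}$$

**Proof of Theorem 2(a).** The locally absolutely continuous functions of finite norm form a Hilbert space $\mathcal W$. The cutoffs of Appendix A, followed by mollification, show that smooth compactly supported functions are dense in $\mathcal W$. The same construction shows that tilts are dense in its nonnegative cone. So the infimum of $V$ over this cone is $V^*$.

We have $\kappa\asymp1/\omega$ and $r_t\asymp1$, uniformly for bounded $t$. Thus $Q_t(\lambda,\lambda)\asymp\|\lambda\|_*^2$. A minimizing sequence with $E\lambda_j=1$ is therefore bounded, and a subsequence converges weakly to some $\lambda\ge0$. Then $E\lambda=1$ and $t_j=\tau_{\lambda_j}\to t=\tau_\lambda$. Since
$$|Q_{t_j}(\lambda_j,\lambda_j)-Q_t(\lambda_j,\lambda_j)|\le C|t_j-t|,$$
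weak lower semicontinuity gives $V(\lambda)=V^*$.

With the stated scaling, $Q_t(\lambda,\lambda)=E\lambda$. Put $f=1+b(\theta-t)$. By (8),
$$Q_t(\lambda,\eta)\ge E(f\eta)\quad\text{whenever }\eta\in\mathcal W\text{ and }\lambda+\eta\ge0.\tag{9}$$
Small test functions supported in $\{\lambda>0\}$ may have either sign. Hence $p_t\lambda'$ is locally absolutely continuous on that set, and (5) holds.

If $\theta$ is constant, then $t=\theta$ for every tilt. By density and the Riesz theorem, the unique solution of (5) of finite norm is the $\lambda$ with $Q_t(\lambda,\eta)=E\eta$ for all $\eta\in\mathcal W$. Taking $\eta=\min(\lambda,0)$ shows that $\lambda\ge0$. The Cauchy–Schwarz inequality gives $(E\eta)^2\le Q_t(\lambda,\lambda)Q_t(\eta,\eta)$, with equality only for multiples of $\lambda$. ∎

**Proof of Theorem 2(b).** Write $L\psi=(\kappa+r_t)\psi-(p_t\psi')'/g$.

*Comparison.* Let $\psi\ge0$ have finite norm on $(0,\epsilon)$, with $p_t\psi'$ continuously differentiable on $(0,\epsilon]$. Then:

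- if $L\psi\ge f$ on $(0,\epsilon)$ and $\psi(\epsilon)\ge\lambda(\epsilon)$, then $\lambda\le\psi$ on $(0,\epsilon)$;
- if $L\psi\le f$ on $(0,\epsilon)$ and $\psi(\epsilon)\le\lambda(\epsilon)$, then $\lambda\ge\psi$ on $(0,\epsilon)$.

For the first claim, put $\eta=(\lambda-\psi)_+1_{(0,\epsilon)}\in\mathcal W$. Since $\lambda-\eta\ge0$, (9) gives $Q_t(\lambda,\eta)\le E(f\eta)$. Integrating by parts against $\chi_j\eta$ and letting $j\to\infty$ gives $Q_t(\psi,\eta)\ge E(f\eta)$. Subtracting, $Q_t(\eta,\eta)\le0$, so $\eta=0$. The second claim follows in the same way with $\eta=(\psi-\lambda)_+1_{(0,\epsilon)}$.

*Barriers.* Let $c_0=\max\{0,(1-a)/2\}$, and note that $c_0<\min(c^*,1)$. For $c>c_0$, define
$$\psi_c(u)=c\,r_0g_0\int_0^u\frac{y^{c+a-1}}{p_t(y)}\,dy .$$
Since $p_t(u)\sim r_0g_0u^a$, we have $\psi_c\sim u^c$ and $\psi_c'\sim cu^{c-1}$. The norm is finite near zero because $2c+a>1$. The product $p_t\psi_c'$ is an exact power of $u$, so
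$$L\psi_c=\{\nu-r_0c(c+a-1)+o(1)\}\,u^{c-1}.$$
The leading coefficient is positive for $c<c^*$ and negative for $c>c^*$.

*The case $f_0>0$.* If $c_0<c<\min(c^*,1)$, then $L\psi_c\to\infty$ as $u\to0$. Comparison with a large multiple of $\psi_c$ gives $\lambda=O(u^c)$.

There are arbitrarily small $\epsilon$ with $\lambda(\epsilon)>0$. Otherwise (9) would fail for a nonnegative $\eta$ supported near zero. If $c>c^*$, then $L\psi_c\le0$ near zero. If $c=1$, then $L\psi_c$ is bounded near zero. In either case a small multiple $\psi$ of $\psi_c$ satisfies $L\psi\le f$ and $\psi(\epsilon)\le\lambda(\epsilon)$, so $\lambda\ge C^{-1}u^c$ near zero. The upper and lower bounds together give the exponent $\min(c^*,1)$.

*The case $f_0<0$ and $c^*>1$.* Take $1<c<c^*$. Near zero, $L\psi_c\ge0\ge f$, so $\lambda=O(u^c)$.

Choose $\epsilon$ so that $f\le f_0/2$ on $(0,\epsilon)$. On each component of $\{\lambda>0\}\cap(0,\epsilon)$, equation (5) gives $(p_t\lambda')'\ge|f_0|g/2$. At the left end of the component $\lambda$ tends to zero, so the limit of $p_t\lambda'$ there is nonnegative. Hence $\lambda$ increases, and the component extends to $\epsilon$. If its left end were $0$, we would have $p_t\lambda'\ge C^{-1}u^a$ and so $\lambda\ge C^{-1}u$. This contradicts $\lambda=O(u^c)$. Thus $\lambda$ vanishes near zero. ∎

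## Appendix D

**Proof of Theorem 3.** Write $o^*$ for a quantity that is $O_p(n^{-\epsilon'})$ for some $\epsilon'>0$, uniformly over the tilts considered. Powers of $J$ are absorbed into this notation. Let $P_N$ denote the average over the second or third part of the sample, so that $N\ge n/\log n$.

We first show that $\hat C_\lambda=E\lambda+o^*$ on $\Lambda_J$, and that on $\{\lambda\in\Lambda_J:E\lambda\ge1/(2J)\}$,
$$\hat\tau_\lambda-\tau_\lambda=P_N\phi_\lambda+n^{-1/2}o^*,\qquad \hat V_\lambda=V(\lambda)+o^*.\tag{10}$$

For $\lambda\in\Lambda_J$ we have $|\lambda^{(i)}|\le(2J)^i$. Since $\lambda(u)/u=\int_0^1\lambda'(yu)\,dy$, this ratio and its first two derivatives are bounded by $CJ^3$. The same is true of $\lambda(u)/(1-u)$. The moment condition makes $\mu_z$, and hence $m(\lambda)$, bounded. It follows that $E\phi_\lambda^4\le CJ^C$.

The function $(E\lambda)\phi_\lambda$ is a combination of $O(J)$ fixed functions with bounded coefficients $\alpha_j$ and $\alpha_jm_z(\lambda)$. The other summands below have the same form, and their squares involve $O(J^2)$ fixed functions. Bounding each term by Markov's or Chebyshev's inequality and summing therefore gives uniform bounds, at the cost of a power of $J$. In particular, $P_N\phi_\lambda^2=V(\lambda)+o^*$.

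*Logistic score.* The weights and their first two $\gamma$-derivatives are bounded by $CJ^3(1+|\tilde X|^2)$. Apply a second-order Taylor expansion together with the expansion of $\hat\gamma$ in Appendix A. This gives
$$P_Nw_z=E\lambda+O_p(J^CN^{-1/2}),\qquad P_N\{w_z(Y-m_z)\}=O_p(J^CN^{-1/2}),$$
and the first expansion also holds for $\hat C_\lambda$. At the fitted score and $m=m(\lambda)$, it also gives
$$P_N\psi=(E\lambda)P_N\phi_\lambda+O_p(J^C/N).$$
Substituting in (1) proves the first part of (10). The same derivative bounds give $|\hat\phi_\lambda-\phi_\lambda|\le o^*(1+|Y|)(1+|\tilde X|^2)$. So $P_N(\hat\phi_\lambda-\phi_\lambda)^2=o^*$, which proves the second part.

*Unrestricted score.* Condition on the first part of the sample. Let $B^0_\lambda$ and $M^0_\lambda$ use the true nuisance functions, so that $B^0_\lambda-\tau_\lambda M^0_\lambda=(E\lambda)\phi_\lambda$. The $L_2$ norms of $B_\lambda-B^0_\lambda$ and $M_\lambda-M^0_\lambda$ are at most $CJ^C\Delta$. Taylor's theorem gives $|E(M_\lambda-M^0_\lambda\mid X)|\le CJ^2(\hat e-e)^2$. Direct calculation gives
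$$E(B_\lambda\mid X)=\tau(X)E(M_\lambda\mid X)+(e-\hat e)\left[\left\{\frac{\lambda(\hat e)}{\hat e}-\lambda'(\hat e)\right\}(\mu_1-\hat\mu_1)+\left\{\frac{\lambda(\hat e)}{1-\hat e}+\lambda'(\hat e)\right\}(\mu_0-\hat\mu_0)\right].$$
So both differences have mean at most $CJ^C\|\hat e-e\|_2\Delta$ in absolute value. Their sample averages are therefore $n^{-1/2}o^*$, and the sample averages of their squares are $o^*$. Dividing by $\hat C_\lambda=E\lambda+n^{-1/2}O_p(J^C)$ proves (10).

*Selection.* Fix a tilt $\lambda_0\le1$ with $E\lambda_0>0$. Its Bernstein polynomial $\lambda_J$ belongs to $\Lambda_J$ and converges to $\lambda_0$ in $C^1[0,1]$ (Lorentz, 1953). Both functions vanish at the endpoints, so
$$|\lambda_J-\lambda_0|\le2\omega\sup|\lambda_J'-\lambda_0'| .$$
Hence $\|\lambda_J-\lambda_0\|_*\to0$, and $V(\lambda_J)\to V(\lambda_0)$ by Lemma 2.

With probability tending to one, $\lambda_J$ is eligible in Step 2, and every eligible tilt has $E\lambda\ge1/(2J)$. By (10) and Lemma 2,
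$$V^*\le V(\hat\lambda)\le V(\lambda_0)+o_p(1).$$
Since $\lambda_0$ is arbitrary and $V$ is scale invariant, $V(\hat\lambda)\to_pV^*$.

*Inference.* Given the first two parts, the variables $\phi_{\hat\lambda}$ in the third part are independent and centered. Their variance is $V(\hat\lambda)\ge V^*>0$, and with probability tending to one their third absolute moment is at most $CJ^C$. The third part contains $n\{1-o(1)\}$ observations. The Berry–Esseen theorem and (10) complete the proof. ∎

## Appendix E

**Proof of Theorem 4.** Put $t=\tau_\omega$ and $D=\tau(X)-t$, so that $E(\omega D)=0$. Since $K=v/\omega$ and $\omega'^2=1-4\omega$,
$$Q_t(\omega,\omega)=vE\omega+E\{\omega(1-3\omega)D^2\},\qquad b=-\frac{3E(\omega^2D)}{E\omega}.\tag{11}$$

*(a)* Apply (8) with $\lambda=\omega$ and $\eta=\chi_j$. By bounded convergence, $Q_t(\omega,\chi_j)\to v+E(\omega D^2)$. So the right side of (8) tends to
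$$\frac{-E\{\omega(1-3\omega-E\omega)D^2\}+3E(\omega^2D)\,ED}{E\omega}.$$
The first term in the numerator is strictly negative, because $1-3\omega-E\omega\ge1/4-E\omega>0$ and $D$ is not almost surely zero.

In the population tilted by $\omega$, the quantities $E(\omega^2D)/E\omega$ and $ED/E\omega$ are the covariances of $\theta(U)$ with $\omega$ and with $1/\omega$. By monotonicity, their product is nonpositive. Hence $V(\omega+x\chi_j)<V(\omega)$ for large $j$ and small $x>0$.

If $\theta$ is constant, every propensity tilt targets the ATE. Otherwise the covariance with $1/\omega$ is nonzero, so $ED=E\tau(X)-t\ne0$. For large $j$, $E(\chi_jD)$ has the same sign as $ED$, and the perturbation moves the estimand strictly toward the ATE. By continuity, a sufficiently wide cutoff of $\omega+x\chi_j$ is a tilt with both required properties.

*(b)* By (11), $V(\omega)\le(1+\rho)v/E\omega$. By Theorem 1(b), $V^*\ge v/E\omega$. This proves the upper bound.

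For sharpness, let $v=1$, and let $\tau(X)=\pm\sqrt\rho$ with equal probabilities, independently of $U$. Fix an integer $k\ge1+\rho$. For small $x>0$, let $U$ take the values $x,x^2,\dots,x^k$, with $\Pr(U=x^j)\propto x^{-j}$. By Corollary 1,
$$1/V^*=E\{\omega/(1+\rho\omega)\}\sim EU\qquad\text{as }x\to0 .$$

For $\lambda=h_{c,d}$, we have $\omega\lambda'^2=\lambda^2\{c(1-U)-dU\}^2/\omega$. Put $y_j=x^{j(c-1)}$, and note that $x^j\Pr(U=x^j)=EU/k$. Then, uniformly in $c,d\in[0,1]$,
$$\frac{V(h_{c,d})}{V^*}\ge\{1+o(1)\}(1+\rho c^2)\,\frac{k\sum_jy_j^2}{(\sum_jy_j)^2}.$$
The last fraction is always at least $1$. Fix $c_1<1$. For $c\le c_1$, we have $\sum_jy_j\le y_k/(1-x^{1-c_1})$, so the fraction is at least $k(1-x^{1-c_1})^2$, which tends to $k$. Therefore
$$\liminf_{x\to0}\ \inf_{c,d}\frac{V(h_{c,d})}{V^*}\ge\min(k,\,1+\rho c_1^2).$$
Letting $c_1\uparrow1$ completes the proof. ∎
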